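\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Cmin}{\mathrm{Cov}_{\min}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bth}{\bar\theta}
\newcommand{\bd}{\bar d}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\out}{out}

\begin{document}
\title{The minimum cover time of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an additive $o(1)$, the least expected time in which a simple random walk can cover a connected graph on $n$ vertices, when both the graph and the starting vertex may be chosen. Feige showed in 1995 that this minimum is $(1+o(1))n\ln n$. We prove that it lies $(\frac14+o(1))\ln^2n$ below the cover time of the complete graph, and we find all further terms that do not tend to zero. Every nearly optimal graph is almost complete and has a pendant path of length about $\frac12\ln n$. Nevertheless, for large $n$ no lollipop graph is optimal.
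\end{abstract}

\section{Introduction}\label{intro}
Consider a simple random walk on a connected simple graph $G=(V,E)$ of order $n$, started at a vertex $u$. Write $\Cov_u(G)$ for the expected number of steps until all vertices have been visited. How large and how small can this be? The question goes back to the polynomial upper bound of Aleliunas, Karp, Lipton, Lov\'asz and Rackoff~\cite{AKLLR}.

The maximum is now known. A \emph{lollipop} is a clique with a path attached at one vertex. Brightwell and Winkler~\cite{BWhit} proved that lollipops maximize hitting times, and Feige~\cite{FeigeU} proved that the largest cover time is $(\frac4{27}+o(1))n^3$. Very recently Aghazadeh~\cite{Agh} showed that the exact maximizer is a lollipop.

Much less has been known about the minimum,
\[
\Cmin(n)=\min_{G}\ \min_{u\in V}\ \Cov_u(G).
\]
Brightwell and Winkler~\cite{BWtree} solved the corresponding problem for trees. Aldous~\cite{Ald} obtained a lower bound of order $n\ln n$ for walks started from the stationary distribution. Feige~\cite{FeigeL} dealt with arbitrary starting vertices and proved that
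\begin{equation}\label{feige}
\Cmin(n)=(1+o(1))\,n\ln n;
\end{equation}
see also \cite[Section 6.6]{AF}. As far as we know, not even the term of order $n$ has been identified since then. Moreover, \eqref{feige} says little about the extremal graphs, because many graphs, including sparse ones, attain it.

To describe the natural candidates, put
\[
h_m=\sum_{i=1}^m\frac1i,\qquad F(m)=(m-1)h_{m-1},\qquad \lambda=h_n+1 .
\]
The complete graph $K_m$ has cover time $F(m)$, and $F(m+1)-F(m)=h_{m-1}+1\le\lambda$ for $m<n$. It is a folklore observation that $K_n$ is not optimal. A walk started at the tip of a lollipop whose path has length $j$ collects the path in $j^2$ expected steps, and then has a smaller clique to cover. Its cover time is at least
\begin{equation}\label{lolli}
j^2+F(n-j)\ \ge\ F(n)+j^2-j\lambda\ \ge\ F(n)-\lambda^2/4,
\end{equation}
and this is sharp up to $O(1)$ when $j=\lambda/2+O(1)$.

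Our main result determines $\Cmin(n)$ up to an error that tends to zero. Let $\|z\|$ be the distance from $z$ to the nearest integer.

\begin{maintheorem}\label{th1}
As $n\to\infty$,
\[
\Cmin(n)=F(n)-\frac{\lambda^2}{4}-\lambda+1+\Big\|\frac\lambda2\Big\|^2+o(1).
\]
In particular $\Cmin(n)=n\ln n+\gamma n-(\frac14+o(1))\ln^2n$, where $\gamma$ is Euler's constant.
\end{maintheorem}

This value is attained, up to $o(1)$, by a path whose last vertex is joined to $\lceil\sqrt n\rceil$ vertices of a clique. The proof also describes all graphs that come close to it.

\begin{maintheorem}\label{th2}
Suppose that $\Cov_u(G)\le\Cmin(n)+o(\ln n)$. Then
\begin{enumerate}[(a)]
\item $G$ has $(1-o(1))\binom n2$ edges;
\item $u$ is a leaf, at the end of a pendant path of length $(\frac12+o(1))\ln n$.
\end{enumerate}
\end{maintheorem}

By Theorem~\ref{th2}(b), an optimal walk on a lollipop would have to start at the tip. By \eqref{lolli} and Theorem~\ref{th1}, such a walk is slower than the optimum by at least $\ln n-O(1)$. The minimum therefore behaves differently from the maximum.

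\begin{maincoro}
For all large $n$, no lollipop attains $\Cmin(n)$.
\end{maincoro}

We do not identify the exact minimizer. That would require the terms hidden in the $o(1)$, which depend on how the path is joined to the dense part, and we leave it as an open problem.

\subsection*{Outline of the paper}
Section~\ref{struct} develops the two main tools. The first is an exact formula for hitting times, consisting of a term given by the degrees and a nonnegative definite remainder. The second is the method of Matthews~\cite{Mat}, used as an identity and with exponential labels of unequal rates. With these we show that a quickly covered graph has a large, almost regular core $B$, whose degrees are close to some number $d$. Section~\ref{first} contains two estimates on first visits. Section~\ref{upper} proves the upper bound.

The lower bound is proved in Section~\ref{lower}, where time spent inside and outside $B$ is counted separately.
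\begin{itemize}
\item \textbf{The case where $d$ is small.} Returns in two steps slow the walk down so much that the graph loses to $K_n$. The argument, in Section~\ref{casea}, works for every order in which the vertices may be discovered.
\item \textbf{The case where $d$ is large.} Section~\ref{caseb} applies first visit estimates to the walk watched on a well-behaved part of $B$. It shows that missing edges cost time, and that only $O(\ln^4n)$ vertices lie outside $B$. It also shows that those of them that might save time must be visited, with probability close to one, at the very beginning of the walk.
\end{itemize}
Section~\ref{complete} deduces that the latter vertices form a path, and finishes the proof.

\section{Structural properties}\label{struct}
Throughout, $n$ is large, $L=\ln n$, and $c,C$ are positive constants that may change from line to line. All asymptotic estimates are uniform in the graph and in the vertices involved. We write $\avg$ for an unweighted average.

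The degree of $x$ is $d_x$, and $r_x=1/d_x$ and $d(U)=\sum_{x\in U}d_x$. The adjacency matrix is $(a_{xy})$. The walk is $(X_t)_{t\ge0}$, and $T_U$ or $T_y$ is the first time $t\ge0$ at which it is in $U$ or at $y$. Visits \emph{before} time $T$ are those at times $0\le t<T$.

For the walk from $u$, let $v_y$ be the expected number of visits to $y$ before $G$ is covered. Put $\ell_y=v_y/d_y$ and $v(U)=\sum_{y\in U}v_y$. Thus $\Cov_u(G)=v(V)$.

\subsection{Resistances and hitting times}
Let $\Delta$ be the Laplacian matrix of $G$, let $\Delta^+$ be its pseudoinverse, and put $e_x=(\Delta^+)^{1/2}\mathbf 1_x$. The effective resistance is $R(x,y)=|e_x-e_y|^2$. It is a metric, and $\diam U$ refers to this metric. For the walk from $x$, the expected number of visits to $z$ before $T_y$ is
\begin{equation}\label{green}
d_z\ip{e_x-e_y}{e_z-e_y}=\tfrac12d_z\big(R(x,y)+R(y,z)-R(x,z)\big);
\end{equation}
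see Tetali~\cite{Tet}. Define
\[
f_x=r_x\sum_{z}a_{xz}e_z .
\]
Since $e_x-f_x=r_x\Delta^{1/2}\mathbf 1_x$, we have
\begin{equation}\label{dual}
\Big\langle e_x-f_x,\ \sum_z\mu_ze_z\Big\rangle=r_x\mu_x\qquad\text{whenever }\sum_z\mu_z=0 .
\end{equation}
For a nonempty $B\subseteq V$, let $\bar e_B$ and $\bar f_B$ be the degree-weighted averages of $e_z$ and $f_z$ over $B$. Let $\out_B(x)$ be the proportion of neighbours of $x$ that lie outside $B$. Let $H_B(x,y)$ be the expected number of visits to $B$ before $T_y$, for the walk from $x$.

Part (a) of the next lemma is an exact form of the familiar comparison between resistances and inverse degrees; compare \cite{CFS}.

\begin{lemma}\label{res}
For distinct $x,y\in V$ the following hold.
\begin{enumerate}[(a)]
\item $R(x,y)=r_x+r_y-2a_{xy}r_xr_y+|f_x-f_y|^2$.
\item $|f_x-f_y|^2\ge\frac12\sum_z(a_{xz}r_x-a_{yz}r_y)^2/d_z$.
\item $H_B(x,y)=d(B)\big(r_y-a_{xy}r_xr_y+\ip{f_y-f_x}{f_y-\bar e_B}\big)+\mathbf 1_B(x)-\mathbf 1_B(y)$.
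\item $d(B)\ip{f_x-\bar e_B}{\bar f_B-\bar e_B}=\out_B(x)$, and $d(B)\,|\bar f_B-\bar e_B|^2\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g_x=e_x-f_x$. For (a), apply \eqref{dual} to
\[
R(x,y)-|f_x-f_y|^2=\ip{g_x-g_y}{(e_x-e_y)+(f_x-f_y)} .
\]
For (b), note that $\Delta\preceq2\,\mathrm{diag}(d_z)$. So if $\sum_z\mu_z=0$ then
\[
\mu^{T}\Delta^+\mu=\sup_\phi\,(2\mu^T\phi-\phi^T\Delta\phi)\ge\tfrac12\sum_z\mu_z^2/d_z .
\]
For (c), summing \eqref{green} over $z\in B$ gives
\[
\frac{H_B(x,y)}{d(B)}=\ip{e_y-e_x}{e_y-\bar e_B}
=\ip{e_y-e_x}{g_y}+\ip{g_y-g_x}{f_y-\bar e_B}+\ip{f_y-f_x}{f_y-\bar e_B}.
\]
By \eqref{dual}, the first term is $r_y$ and the second is $-a_{xy}r_xr_y+(\mathbf 1_B(x)-\mathbf 1_B(y))/d(B)$.

For (d), we have $d(B)(\bar e_B-\bar f_B)=\sum_{z\in B}d_zg_z$, so the identity follows from \eqref{dual}. Averaging it over $x\in B$ with weights $d_x$ gives the inequality.
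\end{proof}

\subsection{Record paths}\label{records}
Let $A\subseteq V$ be a set of \emph{targets}. Give each $y\in A$ an exponential \emph{label} of rate $\theta_y$, independently of the other labels and of the walk. Let $y_0$ be the starting vertex and $y_1$ the target with the largest label. Given $y_i$, let $y_{i+1}$ be the target with the largest label among those still unvisited at time $T_{y_i}$. The sequence stops at the last target to be visited, which we call $y_J$. We call $y_1,\dots,y_J$ the \emph{record path}.

Given the labels, $y_{i+1}$ is known at time $T_{y_i}$. The strong Markov property therefore gives
\begin{equation}\label{matthews}
\E(\text{number of visits to $B$ before $A$ is covered})=\E\sum_{i=1}^JH_B(y_{i-1},y_i).
\end{equation}
With equal rates, this is the argument of Matthews~\cite{Mat}. For $U\subseteq A$, let $M(U)$ be the expectation of the largest label in $U$, with $M(\emptyset)=0$.

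\begin{lemma}\label{rec}
Condition on the walk. Let $U$ consist of the last $|U|$ targets to be visited, and let $z$ be the first of these.
\begin{enumerate}[(a)]
\item The vertex with the largest label in $U$ is on the record path, and $\E\sum_{i\ge1:\,y_i\in U}1/\theta_{y_i}=M(U)$.
\item For $y\in U\setminus\{z\}$, the record path steps from $z$ to $y$ with probability
\[
\int_0^\infty\theta_ye^{-(\theta_y+\theta_z)t}\prod_{w\in U\setminus\{y,z\}}(1-e^{-\theta_wt})\,dt .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A target is on the path exactly when its label exceeds those of all targets visited after it. By lack of memory, $M(U)-M(U\setminus\{z\})=\Pr(z\text{ is on the path})/\theta_z$, and (a) follows by induction. The event in (b) says that $z$ and $y$, in this order, have the two largest labels in $U$.
\end{proof}

With equal rates, $\E J=h_{|A|}$. If the rates are within a factor two of each other, then the expected number of path vertices in $U$ is at most $2h_{|U|}$. In particular $\E J=O(L)$.

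We also need to know how much is gained when the rates are unequal. Suppose that $m=|A|\ge3$ and that the rates are within a factor two of each other. Put
\[
\bth=\avg_{y\in A}\theta_y,\qquad \alpha_y=(1-\theta_y/\bth)\ln m,\qquad
\Gamma=\min\Big\{1,\ \avg_{y\in A}\,(e^{\alpha_y}-1-\alpha_y)\Big\}.
\]
Note that $\avg_y\alpha_y=0$. Let $w_y=\Pr(y_1=y)$.

\begin{lemma}\label{exps}
There are absolute constants $c,C$ such that
\[
\bth M(A)\ge h_m+c\,\Gamma,\qquad \avg_{y}\,(1-\theta_y/\bth)^2\le C\Gamma,\qquad
\sum_{y}\big(\sqrt{w_y}-m^{-1/2}\big)^2\le C\Gamma .
\]
\end{lemma}
\begin{proof}
Rescale so that $\bth=1$. By the AM--GM inequality, the largest label is at most $t$ with probability at most $(1-e^{-t}\phi(t))^m$, where $\phi(t)=\avg_ye^{(1-\theta_y)t}$. The function $\phi$ is convex, with $\phi(0)=1$ and $\phi'(0)=0$. So $\phi\ge1$ everywhere, and $\phi(t)\ge1+\Gamma$ for $t\ge\ln m$. For $t\in[\ln m,\ln m+1]$ we have
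\[
(1-e^{-t})^m-(1-(1+\Gamma)e^{-t})^m\ge c\,\Gamma .
\]
Integration over $t$ gives the first claim.

The other two claims are trivial if $\Gamma=1$, so assume that $\Gamma<1$. The second follows from $e^\alpha-1-\alpha\ge c\min\{\alpha^2,|\alpha|\}$.

For the third, let $T$ be the maximum of $m$ independent exponential variables of rate one. Then
\[
mw_y=\E\Big[\theta_ye^{(1-\theta_y)T}\prod_{z\ne y}\frac{1-e^{-\theta_zT}}{1-e^{-T}}\Big].
\]
Put $\psi(\theta)=-\E\ln(1-e^{-\theta T})$. Jensen's inequality, averaged over $y$, gives
\begin{equation}\label{KL}
\avg_y\ln\frac1{mw_y}\le-\avg_y\ln\theta_y+(m-1)\big(\avg_y\psi(\theta_y)-\psi(1)\big).
\end{equation}
The first term on the right is $O(\Gamma)$ by the second claim. For $\frac12\le\theta\le2$,
\[
\psi''(\theta)\le\E\big[(T+2)^2e^{-\theta T}\big]\le Cm^{-\theta}\ln^2m .
\]
Hence $Cm^{1-\theta}-(m-1)\psi(\theta)$ is convex on this interval, and so the second term is at most $C\Gamma$. The left side of \eqref{KL} is a relative entropy, and it bounds the squared Hellinger distance in the third claim.
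\end{proof}

\subsection{Expected local times}
Let $\zeta$ be a standard Gaussian vector. Then $(\ip{e_y-e_x}{\zeta})_{y\in V}$ is the Gaussian free field pinned at $x$, whose relation to cover times was found by Ding, Lee and Peres~\cite{DLP}. We use the following theorem of Lupu~\cite{Lupu} and Zhai~\cite[Theorem 3.1]{Zhai}.

Run the walk from $x$ with exponential holding times of mean one. Define the local time at $y$ as the time spent there divided by $d_y$. Let $\mathcal L_t(y)$ be its value at the moment when the local time at $x$ reaches $t$. Then, in the sense of stochastic domination,
\begin{equation}\label{zhai}
\Big(\sqrt{2\mathcal L_t(y)}\Big)_{y\in V}\ \preceq\ \Big(\max\big\{\ip{e_y-e_x}{\zeta}+\sqrt{2t},\,0\big\}\Big)_{y\in V}.
\end{equation}

\begin{lemma}\label{local}
Let $|U|\ge2$, and suppose that $R(x,y)\ge2\rho$ for all distinct $x,y\in U$. For every starting vertex $u$:
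\begin{enumerate}[(a)]
\item $\avg_{z\in U}\ell_z\ge\rho(h_{|U|}-1)+\frac14\avg_{x,y\in U}R(x,y)$;
\item $\ell_z\ge\rho(h_{|U|}-1)-\frac12\diam U$ for all $z\in V$;
\item $\ell_z\ge\frac12\big(\E\max_{y\in U}\ip{e_y}{\zeta}\big)^2-\diam U$ for all $z\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b), use the record path on $U$ with equal rates, so that $y_1$ is uniform on $U$.

(a) Let $\bar e=\avg_{z\in U}e_z$ and $\kappa=\avg_{y\in U}|e_y-\bar e|^2=\frac12\avg_{x,y\in U}R(x,y)$. By \eqref{green}, a step from $x$ to $y$ contributes
\[
\ip{e_x-e_y}{\bar e-e_y}=\tfrac12\big(R(x,y)+|e_y-\bar e|^2-|e_x-\bar e|^2\big)
\]
to $\avg_{z\in U}\ell_z$. The step from $u$ to $y_1$ has mean $\kappa$, whatever $u$ is. By telescoping, the remaining steps have total mean at least $\rho(\E J-1)-\kappa/2$.

(b) Discard the first step. By \eqref{green}, the others add up to at least $\rho(J-1)+\frac12(R(y_J,z)-R(y_1,z))$. Now use the triangle inequality.

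(c) Restart the walk, in continuous time, at the first vertex $x\in U$ that it meets. Let $\sigma$ be the time of the first return to $x$ after $U$ is covered, and let $\mathcal L$ be the local time at $x$ up to $\sigma$. By \eqref{zhai},
\[
\Pr(\mathcal L\ge t)\ge\Pr\Big(\min_{y\in U}\ip{e_y-e_x}{\zeta}\le-\sqrt{2t}\Big).
\]
Integration and Jensen's inequality give $\E\mathcal L\ge\frac12(\E\max_{y\in U}\ip{e_y}{\zeta})^2$. The walk is at $x$ at times $0$ and $\sigma$, so all vertices have the same expected local time up to $\sigma$; see \cite[Section 2.2]{AF}. By \eqref{green}, the local time gathered at $z$ after $U$ is covered has mean at most $R(x,z)$.
\end{proof}

\subsection{The core of a quickly covered graph}
Call a vertex $y$ \emph{poor} if $v_y<L+2$. One extra vertex increases the cover time of a clique by at most $\lambda\le L+1.6$, so only poor vertices can save time. Put
\[
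\omega=L^{1/10},\qquad s=\lceil ne^{-\omega}\rceil .
\]

\begin{lemma}\label{core}
Suppose that $\Cov_u(G)\le F(n)$. Then there are an integer $d\ge1$, a vector $f_*$, and a set $P$ consisting of all but at most $5s$ of the poor vertices, such that:
\begin{enumerate}[(a)]
\item $\ell_z\ge(L-O(\omega))/d$ for all $z\in V$;
\item $d_y=(1+o(1))d$ and $|f_y-f_*|^2=o(1/d)$ for all $y\in P$;
\item $|P|\ge cn/\omega$, and the vertices of degree greater than $2d$ have total degree $O(nd\omega/L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with a thinning procedure. Take disjoint blocks, each of one or two vertices, with all degrees in $[d'/2,d']$. We can retain at least a fraction $1/(2L+1)$ of the blocks so that vertices $x,y$ in different blocks satisfy
\begin{equation}\label{thin}
R(x,y)\ge2\rho+|f_x-f_y|^2,\qquad\rho=(1-1/L)/d' .
\end{equation}
Indeed, if $d'>L$ then Lemma~\ref{res}(a) allows us to keep all blocks. If $d'\le L$ then we greedily choose blocks with no edges between them. In each application below, the logarithm of the number of retained blocks is $L-O(\omega)$.

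Since $v(V)\le n(L+1)$, at least $n/(L+2)$ vertices are poor. Let $d$ be the $s$th smallest degree among them.

(a) Among the $s$ poor vertices of least degree, at least $s/(2L^2)$ have degrees in a single interval $[d'/(1+1/L),d']$ with $d'\le d$. Thin them to a set $U$. As its members are poor, Lemma~\ref{local}(a) gives $\avg_{x,y\in U}R(x,y)=O(\omega/d')$. So $U$ has a subset of at least half its size with diameter $O(\omega/d')$. Lemma~\ref{local}(b), applied to this subset, proves (a).

(b) By (a), all poor vertices have degree at most $d_+=(1+O(\omega/L))d$. Let $P_1$ be the set of poor vertices of degree at least $d$.

Suppose that $P_1$ contains $s$ disjoint pairs, each at resistance at least $K\omega/d$. Thin the pairs, with $d'=d_+$, and let $U$ be the union of those retained. The triangle inequality gives $\avg_{x,y\in U}R(x,y)\ge K\omega/(2d)$, so $K=O(1)$ by Lemma~\ref{local}(a). Fix a larger $K$ and delete a maximal family of such pairs. This removes at most $2s$ vertices and leaves a set $P_2$ of diameter $O(\omega/d)$.

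Suppose next that $P_2$ contains $s$ disjoint pairs $\{x,y\}$ with $|f_x-f_y|\ge\sigma$. Thin them to $m$ pairs, with union $U$. Give the $i$th pair an independent standard Gaussian variable $\xi_i$. For $y$ in that pair, put $\Xi_y=\sqrt\rho\,\xi_i+\ip{f_y}{\zeta}$. By \eqref{thin} and Lemma~\ref{res}(a), we have $\E(\Xi_x-\Xi_y)^2\le R(x,y)$ on $U$. The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} says that a centred Gaussian process with smaller increment variances has a smaller expected maximum. Thus
\[
\E\max_{y\in U}\ip{e_y}{\zeta}\ \ge\ \E\max_{y\in U}\Xi_y\ \ge\ \sqrt\rho\ \E\max_{i\le m}\xi_i+\frac{\sigma}{\sqrt{2\pi}}
\ \ge\ \sqrt{\frac{2(L-O(\omega))}{d}}+\frac\sigma{\sqrt{2\pi}} .
\]
For the middle inequality, choose the pair with the largest $\xi_i$, and then its member with the larger $\ip{f_y}{\zeta}$. By Lemma~\ref{local}(c), the left side is at most $\sqrt{2(L+O(\omega))/d}$. Hence $\sigma=O(\omega/\sqrt{Ld})$. After deleting at most $2s$ further vertices we obtain a set $P$ satisfying (b), with $f_*=f_y$ for any $y\in P$.

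(c) By (a), there is a number $L'=L-O(\omega)\le L$ such that $v_y\ge L'd_y/d$ for all $y$. So $v_y\ge L'$ for all but at most $s$ vertices. Now $\sum_y(L+2-v_y)\ge n$ shows that at least $cn/\omega$ vertices are poor. Also $\sum_y(v_y-L')=O(n\omega)$. The negative terms of this sum total at least $-sL$, while a vertex with $d_y>2d$ contributes at least $L'd_y/(2d)$.
\end{proof}

\section{First visit estimates}\label{first}
Exponential approximations to first visit times are the basis of the cover time method of Cooper and Frieze~\cite{CF}. Cooper, Frieze and Lubetzky~\cite{CFL} apply such an approximation to the walk watched only on a set of good vertices. We use the same device. In our setting the following elementary estimate is enough, and no mixing time is needed.

For $I\subseteq V$, \emph{$I$-time $t$} means the moment of the $(t+1)$st visit to $I$. Thus $I$-time $0$ is $T_I$.

\begin{lemma}\label{fvl}
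Let $N$ be the number of visits to $I$ before $T_U$. Suppose that $1\le H_-\le\E_zN\le H_+$ for all $z\in I\setminus U$. Then, for all such $z$ and all integers $t\ge0$,
\[
\frac{H_-}{H_+}\Big(1-\frac1{H_-}\Big)^t\le\Pr_z(\text{no vertex of $U$ is visited by $I$-time $t$})\le\frac{H_+}{H_-}\Big(1-\frac1{H_+}\Big)^t .
\]
\end{lemma}
\begin{proof}
The event in question is $\{N>t\}$. Let $b_t=\E_z(N-t)^+$. Then $b_t-b_{t+1}=\Pr_z(N>t)$, and the Markov property gives $H_-\Pr_z(N>t)\le b_t\le H_+\Pr_z(N>t)$. Hence $H_-(1-1/H_-)^t\le b_t\le H_+(1-1/H_+)^t$, and the claim follows.
\end{proof}

The second estimate says that few poor vertices can be nearly unavoidable.

\begin{lemma}\label{few}
For any nonempty $I\subseteq V$, only $O(L^3)$ poor vertices $y\notin I$ satisfy $\Pr_u(T_y>T_I)\le L^{-2}$.
\end{lemma}
\begin{proof}
Put $p=L^{-2}$. Let $R_y\in[1/n,n]$ be the effective resistance between $y$ and the set $I$. It suffices to show that $R_x$ and $R_y$ differ by a factor greater than $1+p$ for any two such vertices $x,y$. Suppose that they do not.

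We may assume that $\Pr_u(T_x<\min\{T_y,T_I\})\ge1/3$, and then $\Pr_x(T_y<T_I)\ge1-3p$. The symmetry of the Green function of the walk killed at $I$ gives
\[
R_x\,\Pr_y(T_x<T_I)=R_y\,\Pr_x(T_y<T_I).
\]
So $\Pr_y(T_x<T_I)\ge1-4p$, and a walk at $x$ returns there before reaching $I$ with probability at least $1-7p$. It follows that $v_x\ge(1-p)/(7p)>L+2$, a contradiction.
\end{proof}

\section{Upper bound}\label{upper}
Put
\[
\Phi=\min_{j\in\mathbb Z}\,(j^2-j\lambda)+1-\lambda=-\frac{\lambda^2}4+\Big\|\frac\lambda2\Big\|^2+1-\lambda .
\]
Theorem~\ref{th1} asserts that $\Cmin(n)=F(n)+\Phi+o(1)$.

Suppose that $z_1,\dots,z_j$ is an induced path, joined to the rest of the graph only by $t$ edges at $z_j$. The walk from $z_1$ leaves the path after
\begin{equation}\label{exit}
(j-1)^2+1+2(j-1)/t
\end{equation}
expected steps. Indeed, it needs $(j-1)^2$ steps on average to reach $z_j$. It then makes $1/t$ excursions back into the path on average, each of mean length $2(j-1)$.

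Now let $j$ be an integer nearest to $\lambda/2$, and put $k=n-j-1$ and $t=\lceil\sqrt n\rceil$. Take a path on $j+1$ vertices, join its last vertex to a set $U$ of $t$ vertices of $K_k$, and start the walk at the first vertex. By \eqref{exit}, the clique is reached after $j^2+1+o(1)$ expected steps. By then the path has been covered.

When $i$ vertices remain unvisited, a step along a clique edge finds one of them with probability $i/(k-1)$. So the expected number of steps along clique edges before the graph is covered is at most $F(k)$. Each visit to $U$ is followed by an excursion into the path with probability $1/k$. Therefore
\[
v(U)\le1+\frac{v(U)}k+\frac{t}{k-1}F(k),
\]
and $v(U)=O(tL)$. An excursion has mean length $2+2j/t\le3$, so the excursions take $O(tL/k)=o(1)$ expected steps in all. Finally $F(k)=F(n)-(j+1)\lambda+o(1)$, and hence
\[
\Cmin(n)\le j^2+1+F(k)+o(1)=F(n)+\Phi+o(1).
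\]

\section{Lower bound}\label{lower}
Since $\Phi\to-\infty$, we may assume that $\Cov_u(G)\le F(n)$, so that Lemma~\ref{core} applies. Let $\e\le1/100$ be a small absolute constant, to be fixed in Lemma~\ref{start}. Define the \emph{core}
\[
B=\{y:\ |d_y-d|\le\e d\ \text{ and }\ |f_y-f_*|^2\le\e/d\}\ \supseteq P,
\]
and put
\[
k=|B|,\qquad W=d(B),\qquad\bd=W/k,\qquad D=k/\bd,\qquad\delta_y=1-d_y/\bd .
\]
Thus $D$ plays the role of the inverse edge density. Note that $D\ge k/n\ge c/\omega$ and $W/d^2=\Theta(D)$. Let $b\le5s$ be the number of poor vertices outside $B$.

From $F(n)-F(k)\le(n-k)\lambda$ we get
\begin{equation}\label{account}
0\ \ge\ \Cov_u(G)-F(n)\ \ge\ v(B)-F(k)+\sum_{y\notin B}(v_y-\lambda).
\end{equation}
A vertex that is not poor contributes at least $0.4$ to the sum. In particular,
\begin{equation}\label{budget}
v(B)\le F(k)+b\lambda .
\end{equation}

We move the origin to $\bar e_B$. By Lemma~\ref{res}(d), we then have $|f_y|^2\le5\e/d$ for all $y\in B$.

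\subsection{Time spent in the core}
For $x\in B$ put $A_x=B\setminus\{x\}$. For $A_x\subseteq A\subseteq V\setminus\{x\}$, let $\cT(x,A)$ be the expected number of visits to $B$ before the walk from $x$ covers $A$. If $S'$ is any set of vertices outside $B$ that are unvisited at time $T_B$, determined by the walk up to that time, then
\begin{equation}\label{restart}
v(B)\ge\E_u\,\cT(x,A_x\cup S'),\qquad\text{where }x=X_{T_B}.
\end{equation}
Insert Lemma~\ref{res}(c) into \eqref{matthews}, with $y_0=x$, and use the identity $2\ip{f-f'}{f}=|f-f'|^2+|f|^2-|f'|^2$. The indicator terms telescope to a nonnegative number. We obtain, for any rates,
\begin{equation}\label{basic}
\cT(x,A)\ge W\,\E\Big[\sum_{i=1}^J\big(r_{y_i}-a_{y_{i-1}y_i}r_{y_{i-1}}r_{y_i}\big)+Q+Y\Big],
\end{equation}
where
\[
Q=\tfrac14|f_{y_1}|^2+\tfrac12\sum_{i=2}^J|f_{y_i}-f_{y_{i-1}}|^2,\qquad
Y=\tfrac14|f_{y_1}|^2-\ip{f_x}{f_{y_1}} .
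\]
The term $Y$ measures the possible advantage of starting at $x$. The next lemma pays for it with the gain from unequal rates. From now on $\bth$, $\alpha_y$, $w_y$ and $\Gamma_x=\Gamma$ are the quantities of Section~\ref{records} for the set $A_x$.

\begin{lemma}\label{start}
Let $A=A_x$. Suppose that the rates are within a factor two of each other and that $|\theta_y-d_y|\le1$. If $\e$ is small enough, then
\[
W\big(M(A_x)+\E Y\big)\ge\frac{W}{\bth}\,h_{k-1}+ck\Gamma_x-\out_B(x)-O(D/d+1/k).
\]
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $\e$. Put $\pi_y=d_y/W$. By Lemma~\ref{res}(d), we have $\sum_{y\in A_x}\pi_y\ip{f_x}{f_y}\le\out_B(x)/W$. Therefore
\[
\E Y+\frac{\out_B(x)}W\ge\sum_{y\in A_x}\Big(\tfrac14w_y|f_y|^2+(\pi_y-w_y)\ip{f_x}{f_y}\Big).
\]
If $w_y\ge\pi_y/2$, we complete the square to bound the summand below by $-|f_x|^2(\pi_y-w_y)^2/w_y$. Otherwise we bound it below by $-5\e\pi_y/d$. In both cases it is at least $-(C\e/d)(\sqrt{w_y}-\sqrt{\pi_y})^2$.

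We have $(k-1)\pi_y=\theta_y/\bth+O(1/d+1/k)$, so Lemma~\ref{exps} gives
\[
\sum_{y\in A_x}(\sqrt{w_y}-\sqrt{\pi_y})^2\le C(\Gamma_x+d^{-2}+k^{-2}).
\]
Hence $W\E Y\ge-\out_B(x)-C\e k\Gamma_x-O(D/d+1/k)$. Lemma~\ref{exps} also gives $WM(A_x)\ge(W/\bth)h_{k-1}+ck\Gamma_x$. We fix $\e$ so that $C\e\le c/2$.
\end{proof}

\subsection{Case (a): $d\le e^{\omega/2}$}\label{casea}
We show that this case cannot occur. For $y,z\in B$ put
\[
\beta(y,z)=\frac{r_yr_z}2\sum_{w}\frac{a_{yw}a_{zw}}{\max\{d_w,2d\}},\qquad\kappa(y,z)=a_{yz}r_yr_z+\beta(y,z).
\]
Then $\kappa(y,z)=O(d^{-2})$ and $\sum_{z\in B}\kappa(y,z)=O(1/d)$. By Lemma~\ref{res}(b),
\[
\tfrac12|f_y-f_z|^2\ge\tfrac12\beta(y,y)+\tfrac12\beta(z,z)-\beta(y,z).
\]
Choose the rates so that $1/\theta_y=r_y+\beta(y,y)$. Then \eqref{basic} and Lemma~\ref{rec}(a) give
\begin{equation}\label{sparse}
\cT(x,A_x)\ge W\Big(M(A_x)+\E Y-\E\sum_{i=2}^J\kappa(y_{i-1},y_i)\Big)-O(D).
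\end{equation}

Since $d_y\beta(y,y)\le1/(4d)$, we have $\frac45d_y\le\theta_y\le d_y$, and
\[
1\ \ge\ d_y-\theta_y\ \ge\ \tfrac45d_y^2\beta(y,y)\ \ge\ \frac{|\{w:\ a_{yw}=1,\ d_w\le2d\}|}{5d}.
\]
By Lemma~\ref{core}(c), the vertices of degree greater than $2d$ have total degree $o(kd)$. So $(k-1)\bth\le W-k/6$, and therefore
\[
(W/\bth)h_{k-1}\ge F(k)\Big(1+\frac k{6W}\Big)\ge F(k)+DL/7 .
\]

It remains to bound the sum in \eqref{sparse}. The smallest rate is at least $3/4$ of the largest. Condition on the walk, and let $z$ be the $j$th target from the end. By Lemma~\ref{rec}(b), any given step from $z$ has probability at most
\[
\int_0^1p^{1/2}(1-p)^{j-2}\,dp=O(j^{-3/2}).
\]
So the targets with $j>d^2$ contribute $O(1/d)\sum_{j>d^2}j^{-3/2}=O(d^{-2})$ to the expected sum. On average the record path contains at most $2h_{d^2}=O(\omega)$ of the other targets, and these contribute $O(\omega/d^2)$.

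Now Lemma~\ref{start} and \eqref{restart} give $v(B)\ge F(k)+DL/8$. This contradicts \eqref{budget}, since $D\ge cne^{-\omega/2}/\omega$ while $b=O(ne^{-\omega})$.

\subsection{Case (b): $d>e^{\omega/2}$}\label{caseb}
Put $\eta=e^{-\omega/20}$, which tends to zero faster than any power of $1/L$. In this case $1/d\le\eta^{10}$ and $D+b=O(n\eta^{10})$. We use the rates
\[
\theta_y=d_y+1\qquad(y\in B).
\]
Then $(k-1)\bth=W+k-1-d_x$, and so
\begin{equation}\label{base}
\frac W\bth\,h_{k-1}\ge F(k)\Big(1-\frac{k-1-d_x}W\Big)\ge F(k)-(D-1+\delta_x)h_{k-1}-O(L/k).
\end{equation}
In \eqref{basic} write $a_{yz}=1-(1-a_{yz})$. Then use $r_yr_z\le(r_y^2+r_z^2)/2$ and $r_y-r_y^2\ge1/\theta_y-r_y^3$. Together with Lemma~\ref{rec}(a), Lemma~\ref{start} and \eqref{base}, this yields
\begin{equation}\label{dense}
\cT(x,A_x)\ge F(k)-(D-1+\delta_x)h_{k-1}+ck\Gamma_x+W\,\E(Q+Q')-\mathrm{Err}_x,
\end{equation}
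where
\[
Q'=\sum_{i=2}^J(1-a_{y_{i-1}y_i})r_{y_{i-1}}r_{y_i},\qquad
\mathrm{Err}_x=\frac W2\Big(r_x^2-\frac1{n^2}\Big)+\out_B(x)+O\Big(\frac{DL}d+\frac Lk\Big).
\]
Both $(D-1+\delta_x)h_{k-1}$ and $\mathrm{Err}_x$ are at most $O(DL)$.

\subsubsection{The inner core}
Define
\[
I=\{y\in B:|f_y|^2\le\eta/d\},\qquad I_0=\{y\in I:|\delta_y|\le\eta\},\qquad S=\{y\notin B:d_y\le(1+5/L)\bd\,\}.
\]

\begin{lemma}\label{inner}\
\begin{enumerate}[(a)]
\item $n-k=O((D+b)L)$.
\item $|V\setminus I_0|=O(n\eta^7)$, $\ d(V\setminus I_0)=O(nd\eta^7)$, and $\bd=(1+o(1))d$.
\item All poor vertices outside $B$ are in $S$. Each $y\in S$ has $d_y<(1-\e)d$ or $|f_y|^2\ge(\e-o(1))/d$.
\item If $\Gamma_x\le\eta^4$ then $\sum_{y\in A_x\setminus I_0}n^{-\theta_y/\bth}=O(\eta^4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{restart} and \eqref{dense}, we have $v(B)\ge F(k)-O(DL)$. So \eqref{account} gives $\sum_{y\notin B}(v_y-\lambda)\le O(DL)$. This proves (a). It also gives $v(V\setminus B)=O((D+b)L^2)$, and hence $d(V\setminus B)=O(d(D+b)L)$ by Lemma~\ref{core}(a).

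By \eqref{budget}, \eqref{restart} and \eqref{dense}, some $x\in B$ satisfies $k\Gamma_x+W\E Q=O((D+b)L)$. For this $x$ we have $\Gamma_x\le\eta^9$ and $\sum_yw_y|f_y|^2\le\eta^9/d$. By Lemma~\ref{exps}, only $O(n\eta^7)$ vertices of $B$ have $|\delta_y|>\eta$, and only $O(n\eta^9)$ have $w_y<1/(4k)$. Of the others, only $O(n\eta^8)$ have $|f_y|^2>\eta/d$. This proves the first two statements of (b). In particular $I_0$ meets $P$. So $\bd=(1+o(1))d$ and $|f_*|^2=o(1/d)$, which gives the second statement of (c).

Distinct vertices of $I_0$ are at resistance $(2+O(\eta))/\bd$, by Lemma~\ref{res}(a). Lemma~\ref{local}(b) with $U=I_0$ now gives $\ell_z\ge(L-2)/\bd$ for all $z\in V$. This implies the first statement of (c).

For (d), use $n^{-\theta_y/\bth}\le e^{\alpha_y}/(k-1)$ and $e^\alpha\le2(e^\alpha-1-\alpha)+2$, together with (b).
\end{proof}

\begin{lemma}\label{visits}
Start the walk at $z\in I$, and let $t\le nL$.
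\begin{enumerate}[(a)]
\item If $U\subseteq I\setminus\{z\}$ and $1\le|U|\le4$, then all of $U$ is unvisited at $I$-time $t$ with probability $(1+O(\eta L))e^{-t\,d(U)/d(I)}$. For $U\subseteq I_0$ this equals $(1+O(\eta L))e^{-t|U|/n}$.
\item A vertex $y\in S$ is unvisited at $I$-time $t$ with probability at least $c\exp\big(-\frac{t}{(1+\e/2)n}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{res}(d) gives $|\bar e_I|^2=O(\eta/d)$. So Lemma~\ref{res}(c) gives $H_I(z,y)=(1+O(\eta))d(I)/d_y$ for distinct $z,y\in I$.

(a) Let $H$ be the expected number of visits to $I$ before $T_U$. For $y\in U$, let $p_y$ be the probability that $U$ is entered at $y$. Splitting the walk to $y$ at time $T_U$ gives
\[
(1+O(\eta))\frac{d(I)}{d_y}=H+(1-p_y)(1+O(\eta))\frac{d(I)}{d_y}.
\]
Thus $p_y=Hd_y/d(I)+O(\eta)$. Summing over $y\in U$ gives $H=(1+O(\eta))d(I)/d(U)$. Now apply Lemma~\ref{fvl}.

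(b) For $y\in S$, Lemmas~\ref{res}(c) and~\ref{inner} give
\[
H_I(z,y)\ge(1-o(1))\,nd\,\big(r_y+|f_y|^2\big)-o(n)\ge(1+\e/2)n .
\]
Also $H_I(z,y)\le H_I(z,z')+H_I(z',y)\le3H_I(z',y)$ for $z,z'\in I$. Apply Lemma~\ref{fvl} again.
\end{proof}

We apply Lemma~\ref{visits} conditionally on the walk up to time $T_I$. Let $U(t)$ be the set of vertices of $I_0$ that are unvisited at $I$-time $t$. Let $A(t)$ be the set of all targets that are unvisited at that time. Note that $\theta_y/\bth=1+O(\eta)$ for $y\in I_0$.

\subsubsection{The cost of missing edges}
We now show that $Q+Q'$ more than cancels the loss $(D-1)h_{k-1}$ in \eqref{dense}.

\begin{lemma}\label{missing}
Let $A=A_x$. If $D\ge1+L^{-2}$, $\Gamma_x\le\eta^4$ and $W\E Q\le n\eta^2$, then $W\E(Q+Q')\ge1.3\,(D-1)L$.
\end{lemma}
\begin{proof}
For distinct $z,y\in I_0$ put
\[
g(z,y)=1-a_{zy}+\frac{|\{w\in I_0:\ a_{zw}\ne a_{yw}\}|}{4\bd}\ \in[0,2].
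\]
By Lemma~\ref{res}(b), a step of the record path from $z$ to $y$ contributes at least $(1-O(\eta))Dg(z,y)$ to $W(Q+Q')$.

Let $\bar g$ be the average of $g$. For $w\in I_0$, let $p_w$ be the proportion of $I_0$ that is adjacent to $w$. By Lemma~\ref{inner}(b), we have $p_w\le(1+O(\eta))/D$ and $\sum_wp_w=(1+O(\eta))\bd$. Hence
\begin{equation}\label{gbar}
\bar g=1-\frac1D+\frac1{4\bd}\sum_{w\in I_0}2p_w(1-p_w)+O(\eta)\ \ge\ \Big(\frac32-o(1)\Big)\Big(1-\frac1D\Big)\ \ge\ L^{-2}.
\end{equation}
Fix an integer $0\le i\le0.9L^2$. Put $t=i\lfloor n/L\rfloor$, $t'=(i+1)\lfloor n/L\rfloor$ and $\mu=ne^{-t/n}\ge n^{0.1}$. We estimate the contribution of the steps from $U(t)\setminus U(t')$ to $U(t')$.

\emph{The available pairs.} Let $\Sigma$ be the sum of $g(z,y)$ over $z\in U(t)\setminus U(t')$ and $y\in U(t')$. Apply Lemma~\ref{visits}(a), the Markov property at $I$-time $t$, and inclusion--exclusion. A pair not containing $X_{T_I}$ occurs in $\Sigma$ with probability $(1+o(1))\mu^2/(n^2L)$. Two disjoint such pairs both occur with $1+o(1)$ times the square of this probability. Overlapping pairs contribute $O(\mu^3)$ to $\E\Sigma^2$. So Chebyshev's inequality and \eqref{gbar} show that, with probability $1-o(1)$,
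\begin{equation}\label{pairs}
\Sigma=(1+o(1))\mu^2\bar g/L\qquad\text{and likewise}\qquad|U(t)|=(1+o(1))\mu .
\end{equation}

\emph{The largest label in $A(t)$.} Fix a real number $a$, and call a label \emph{large} if it exceeds $(\ln\mu+a)/\bth$. Given a walk that satisfies \eqref{pairs}, no label in $U(t)$ is large with probability $\exp(-e^{-a})+o(1)$.

By Lemmas~\ref{visits}(a) and~\ref{inner}(d), the expected number of large labels in $A(t)\cap(I\setminus I_0)$ is
\[
O_a(1)\sum_{y\in A_x\setminus I_0}n^{-\theta_y/\bth}=o(1).
\]
If the largest label in $A(t)$ belongs to $B\setminus I$, then the record path meets $B\setminus I$. By the Cauchy--Schwarz inequality, every vertex $y$ on the path has $|f_y|^2\le4JQ$. So this event forces $Q>\eta^{3/2}/d$ or $4J>\eta^{-1/2}$. Both have probability $o(1)$, since $\E Q=O(\eta^2/d)$ and $\E J=O(L)$.

Thus, for a set of walks of probability $1-o(1)$, the conditional probability that no label in $A(t)$ is large is $\exp(-e^{-a})+o(1)$. By monotonicity, this holds uniformly for $a$ in any bounded interval.

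\emph{The steps.} Condition on such a walk, and let $(z,y)$ be a pair counted in $\Sigma$. The product in Lemma~\ref{rec}(b) only decreases if we extend it over all of $A(t)$. So the record path steps from $z$ to $y$ with probability at least
\[
(1-o(1))\mu^{-2}\int_{-\infty}^\infty e^{-2a}\exp(-e^{-a})\,da=(1-o(1))\mu^{-2}.
\]
By \eqref{pairs}, the expected sum of $g$ over these steps is at least $(1-o(1))\bar g/L$. All estimates are uniform in $i$, and different values of $i$ account for different steps. Hence $W\E(Q+Q')\ge(0.9-o(1))LD\bar g$, and \eqref{gbar} finishes the proof.
\end{proof}

Suppose that a hypothesis of Lemma~\ref{missing} fails. If $D<1+L^{-2}$, then $|D-1|L=o(1)$, because $D\ge k/n=1-O(\eta)$. If $\Gamma_x>\eta^4$ or $W\E Q>n\eta^2$, then $k\Gamma_x$ or $W\E Q$ is of larger order than $DL$. So in all cases, with $c$ as in \eqref{dense},
\[
\tfrac c2k\Gamma_x+W\E(Q+Q')\ge1.3\,(D-1)L-o(1).
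\]
Furthermore
\[
W(r_x^2-n^{-2})=D(1-\delta_x)^{-2}-(k/n)^2/D\le O(|D-1|+\delta_x^+)+o(1),
\]
and $DL/d=o(D)$. Substituting into \eqref{dense}, we obtain a constant $c_0>0$ such that, for every $x\in B$,
\begin{equation}\label{sharp}
\cT(x,A_x)\ge F(k)+\tfrac14(D-1)L-2L\delta_x^++c_0k\Gamma_x-\out_B(x)-o(1).
\end{equation}

\subsubsection{The cost of leaving a vertex of $S$ unvisited}
Put $\Lambda=e^{\e\omega/160}$, which grows faster than any power of $L$.

\begin{lemma}\label{left}
For all $x\in B$ and $S'\subseteq S$,
\[
\cT(x,A_x\cup S')\ge F(k)-O(DL+|S|)+\Lambda\sum_{y\in S'}\Pr_x(T_y>T_I).
\]
\end{lemma}
\begin{proof}
Let $A=A_x\cup S'$, and give the vertices of $S'$ the rate $\theta^*=(1+6/L)\bd$. Adjacent vertices $y,z$ have $d_y+d_z\ge3$, so
\[
r_yr_z=\frac{r_y+r_z}{d_y+d_z}\le\frac{r_y}{\max\{3,d_y\}}+\frac{r_z}{\max\{3,d_z\}} .
\]
The sum in \eqref{basic} is therefore at least $\sum_{i\ge1}\tilde r_{y_i}-r_x^2$, where $\tilde r_y=r_y(1-2/\max\{3,d_y\})$. As a function of $d_y$, this quantity is at least $1/9$ up to degree $4$ and is decreasing from there on. Consequently:
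\begin{itemize}
\item $\tilde r_y\ge1/\theta_y-O(d^{-2})$ for $y\in B$;
\item $\tilde r_y\ge1/\theta^*$ for $y\in S$;
\item $\tilde r_y\ge1/\theta^*+\e/(2d)$ if $d_y<(1-\e)d$.
\end{itemize}
Let $N$ be the number of steps of the record path from $I$ to $S'$. By Lemma~\ref{inner}(c), each such step gains at least $\e/(3d)$, either from the last item or from $Q$. So
\[
\cT(x,A)\ge W\big(M(A)+\E Y\big)-O(DL)+\tfrac14\e n\,\E N .
\]

We compare this with the target set $A_x$. Clearly $M(A)\ge M(A_x)$. The value of $Y$ changes only if $y_1\in S'$. This has probability $O(|S|/n)$, because $\theta^*$ exceeds all rates in $I_0$. In that event $Y$ decreases by $O(1/d)$ at most, since $Y\ge-|f_x|^2$ always. Lemma~\ref{start} and \eqref{base} now give
\begin{equation}\label{withS}
\cT(x,A)\ge F(k)-O(DL+|S|)+ck\Gamma_x+\tfrac14\e n\,\E N .
\end{equation}
If $\Gamma_x>\eta^4$ then $ck\Gamma_x\ge\Lambda|S|$ and we are done. Assume therefore that $\Gamma_x\le\eta^4$.

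Put $K=\omega/40$, $t=\lfloor Kn\rfloor$ and $\mu=ne^{-K}=n\eta^{1/2}$. Condition on the walk up to time $T_I$, and let $y\in S'$ be unvisited at that time. By Lemma~\ref{visits}(a) and Chebyshev's inequality, with probability $1-O(\eta L)$ we have
\begin{equation}\label{window}
|U(t)|\le2\mu\qquad\text{and}\qquad|U(t)\setminus U(t+n)|\ge\mu/2 .
\end{equation}
By Lemma~\ref{visits}(b), the vertex $y$ is still unvisited at $I$-time $t+n$ with probability at least $ce^{-K/(1+\e/2)}\ge c\eta^{1/2}$. So both events hold with probability at least $ce^{-K/(1+\e/2)}$, for a smaller $c$.

Condition on such a walk. For $\ln\mu\le\bth a\le\ln\mu+1$, Lemma~\ref{inner} gives
\[
\sum_{w\in A(t)}e^{-\theta_wa}\le O\Big(\frac{|U(t)|+|S|}\mu\Big)+e^{2K}\sum_{w\in A_x\setminus I_0}n^{-\theta_w/\bth}=O(1).
\]
Each term is at most $1/2$, so $\prod_{w\in A(t)}(1-e^{-\theta_wa})\ge c$. Restrict the integral in Lemma~\ref{rec}(b) to these values of $a$. It follows that, for each $z\in U(t)\setminus U(t+n)$, the record path steps from $z$ to $y$ with probability at least $c\mu^{-2}$. Summing over $z$ and $y$, and using \eqref{window}, we get
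\[
n\,\E N\ge c\,e^{K-K/(1+\e/2)}\sum_{y\in S'}\Pr_x(T_y>T_I)\ge c\,e^{\e K/3}\sum_{y\in S'}\Pr_x(T_y>T_I).
\]
As $\Lambda=e^{\e K/4}$, the lemma follows from \eqref{withS}.
\end{proof}

Take $S'$ in \eqref{restart} to be the set of all vertices of $S$ that are unvisited at time $T_B$, and note that $T_B\le T_I$. Lemma~\ref{left}, Lemma~\ref{inner}(a) and \eqref{budget} give
\[
\sum_{y\in S}\Pr_u(T_y>T_I)=O\big((D+b)L/\Lambda\big).
\]
All $b$ poor vertices outside $B$ are in $S$. So Lemma~\ref{few} gives $b=O(L^3)+O((D+b)L^3/\Lambda)$, that is, $b=O(L^3)+o(D)$. On the other hand, \eqref{budget} and \eqref{sharp} give $\frac14(D-1)L\le b\lambda+O(L)$. It follows that $D+b=O(L^3)$, and therefore
\begin{equation}\label{polylog}
n-k=O(L^4),\qquad d\ge cn/L^3,\qquad \Pr_u(T_y>T_I)\le\Lambda^{-1/2}\quad\text{for all }y\in S .
\end{equation}
In particular $\out_B(x)=o(1)$ for $x\in B$. Let $p_x=\Pr_u(X_{T_B}=x)$. Combining \eqref{account}, \eqref{restart} and \eqref{sharp}, we arrive at
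\begin{equation}\label{final}
\Cov_u(G)-F(n)\ge\tfrac14(D-1)L+\sum_{y\notin B}(v_y-\lambda)-\Psi-o(1),
\end{equation}
where
\[
\Psi=\sum_{x\in B}p_x\big(2L\delta_x^+-c_0k\Gamma_x\big).
\]

\subsubsection{Entering the core}
\begin{lemma}\label{entry}
We have $\Psi\le3\e L$. If $p^*=\max_xp_x\le2/3$, then $\Psi\le Cp^*+o(1)$.
\end{lemma}
\begin{proof}
The first claim holds because $\delta_x\le\e+o(1)$ on $B$.

For the second, put $\chi_y=L\delta_y^+$. For each $x$ we have $1-\theta_y/\bth=(1+o(1))\delta_y+O(1/n)$. Since $e^\alpha-1-\alpha\ge(\alpha^+)^2/2$, this gives
\[
k\Gamma_x\ge c\min\Big\{k,\ \sum_{y\in A_x}\chi_y^2\Big\}-o(1).
\]
If $\sum_{y\in B}\chi_y^2\ge k$, then $\Psi<0$. Otherwise
\[
\Psi\le\sum_{y\in B}\big(2p_y\chi_y-c(1-p_y)\chi_y^2\big)+o(1)\le C\sum_{y\in B}p_y^2+o(1)\le Cp^*+o(1).\qedhere
\]
\end{proof}

\subsection{Completing the proofs of Theorems~\ref{th1} and~\ref{th2}}\label{complete}
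Put $q=\Lambda^{1/6}$. Call a vertex \emph{small} if its degree is less than $q$, and \emph{big} otherwise. Let $Z\subseteq S$ be the set of small vertices. Let $\sigma$ be the first time at which the walk is at a big vertex.

By \eqref{polylog}, a step from a big vertex lands in $B$ with probability $1-O(L^4/q)$. By Lemma~\ref{inner}(b), a step from $B$ lands in $I$ with probability $1-O(\eta^7L^3)$. So a vertex of $S$ that is unvisited at time $\sigma$ is still unvisited at time $T_I$ with probability $1-o(1)$. Hence \eqref{polylog} gives
\begin{equation}\label{sure}
\Pr_u(T_y>\sigma)\le2q^{-3}\qquad\text{for all }y\in S .
\end{equation}

\begin{lemma}\label{path}
Either $Z=\emptyset$, or $Z$ induces a path $z_1,\dots,z_j$ with $z_1=u$ in which only $z_j$ has neighbours outside $Z$.
\end{lemma}
\begin{proof}
If $u$ is big then $\sigma=0$, and $Z=\emptyset$ by \eqref{sure}. So let $u$ be small.

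We first claim that no two small vertices $x,y$ satisfy both
\begin{equation}\label{orders}
\Pr_u(T_x<\min\{T_y,\sigma\})\ge1/q\qquad\text{and}\qquad\Pr_u(T_y<\min\{T_x,\sigma\})\ge1/q .
\end{equation}
The resistance between $x$ and $V\setminus Z$ is at most $|Z|$. So a walk from $x$ reaches a big vertex before returning to $x$ with probability at least $1/(q|Z|)$. It follows that $\Pr_x(T_y>\sigma)$ or $\Pr_y(T_x>\sigma)$ is at least $1/(2q|Z|)$. Under \eqref{orders}, one of $x,y$ would then be unvisited at time $\sigma$ with probability at least $1/(2q^2|Z|)$. This contradicts \eqref{sure}, since $|Z|=O(L^4)$.

Now suppose that $u=z_1,\dots,z_i$ is an induced path of small vertices in which only $z_i$ has further neighbours. This holds for $i=1$. Each further neighbour is the first vertex visited off the path with probability at least $1/q$. If one of them is big, then \eqref{sure} shows that $Z=\{z_1,\dots,z_i\}$, and we are done. If all of them are small, then by the claim there is only one, and we append it to the path.
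\end{proof}

Let $j=|Z|$, and let $t$ be the number of big neighbours of $z_j$. If $j=0$, put $t=1$. Then $X_\sigma$ is uniform on $t$ vertices, and by \eqref{exit}, which gives $0$ when $j=0$,
\[
v(Z)\ge\E_u\sigma=(j-1)^2+1+2(j-1)/t .
\]
A big poor vertex outside $B$ lies in $S$. By \eqref{sure}, such a vertex exists only if $t=1$, and it is then the unique value of $X_\sigma$. All other big vertices outside $B$ contribute positively to the sum in \eqref{final}. Note also that a walk from a big vertex outside $B$ enters $B$ at any given vertex with probability $o(1)$.

We claim that
\begin{equation}\label{claim}
\Theta:=\sum_{y\notin B}(v_y-\lambda)-\Psi\ \ge\ \Phi-o(1).
\end{equation}
There are three cases, and in each we use Lemma~\ref{entry}.
\begin{enumerate}[(1)]
\item \emph{$t=1$ and $X_\sigma\notin B$.} Here $p^*=o(1)$, and the vertex $X_\sigma$ is visited at least once before $G$ is covered. So $\Theta\ge j^2-j\lambda+1-\lambda-o(1)\ge\Phi-o(1)$.
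\item \emph{$t=1$ and $X_\sigma\in B$.} Here $\Theta\ge j^2-j\lambda-3\e L\ge\Phi$.
\item \emph{$t\ge2$.} Here $p^*\le1/t+o(1)$, so
\[
\Theta\ge(j-1)^2-(j-1)\lambda+1-\lambda+\frac{2(j-1)-C}t-o(1).
\]
If $2(j-1)\ge C$, this is at least $\Phi-o(1)$. Otherwise $j$ is bounded and $\Theta\ge-O(L)\ge\Phi$.
\end{enumerate}
This proves \eqref{claim}, and \eqref{final} becomes
\begin{equation}\label{end}
\Cov_u(G)\ge F(n)+\Phi+\tfrac14(D-1)L-o(1).
\end{equation}
Since $D\ge k/n=1-O(L^4/n)$, we obtain $\Cov_u(G)\ge F(n)+\Phi-o(1)$. Together with Section~\ref{upper}, this proves Theorem~\ref{th1}.

Finally, suppose that $\Cov_u(G)\le\Cmin(n)+o(L)$. Then $\Cov_u(G)\le F(n)$, so all of the above applies. By \eqref{end} we have $D=1+o(1)$. Hence $W=k^2/D=(1-o(1))n^2$, which is Theorem~\ref{th2}(a). In all three cases $\Theta\ge(j-1)^2-(j-1)\lambda-O(L)$, while \eqref{final} gives $\Theta\le-\lambda^2/4+O(L)$. So $j=\lambda/2+O(\sqrt L)$, and Theorem~\ref{th2}(b) follows from Lemma~\ref{path}.\qed

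\end{document}
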